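\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}

\title[Nonlinear diffusion equations with conservative noise]{A short proof of well-posedness for nonlinear diffusion equations with nonlinear, conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fehrman and Gess that porous media and fast diffusion equations with nonlinear, conservative rough noise are pathwise well-posed. The $L^1$-contraction follows from conservation of mass and from a monotonicity property of the maximum of two solutions. One computation covers every diffusion exponent, and it needs no a priori estimate beyond those contained in the definition of a solution.
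\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu=\Delta(|u|^{m-1}u)+\nabla\cdot(A(x,u)\circ\mathrm{d}z_t) & \text{in }\T\times(0,\infty),\\
u=u_0 & \text{on }\T\times\{0\},
\end{array}\right.
\end{equation}
where $m\in(0,\infty)$, the coefficient $A$ takes values in $\R^{d\times n}$, and $z$ is an $\alpha$-H\"older geometric rough path in $\R^n$. Models from fluctuating hydrodynamics and mean field theory that lead to \eqref{eq} are described in \cite[Section~1.1]{FG}.

Fehrman and Gess \cite{FG} introduced pathwise kinetic solutions of \eqref{eq} and proved that the equation is well-posed in this class. We give a simpler proof, with the same assumptions and the same notion of solution. The main result is the contraction principle \cite[Theorem~1.1]{FG}. Our proof also covers the signed data of \cite[Theorem~1.5]{FG}.

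\begin{thm}\label{thm_unique}
Let $u^1,u^2$ be pathwise kinetic solutions of \eqref{eq} with initial data $u^1_0,u^2_0\in L^2(\T)$. Assume that the data are nonnegative, or that $m\in\{1\}\cup(2,\infty)$. Then
$$\norm{u^1-u^2}_{L^\infty([0,\infty);L^1(\T))}\le\norm{u^1_0-u^2_0}_{L^1(\T)}.$$
\end{thm}

The second result is existence, \cite[Theorem~1.2]{FG}.

\begin{thm}\label{thm_exist}
For every $m>0$ and $u_0\in L^2(\T)$, equation \eqref{eq} has a pathwise kinetic solution. If $u_0\ge0$, then this solution is nonnegative.
\end{thm}

The construction also gives continuity with respect to the noise, \cite[Theorem~1.3]{FG}.

\begin{thm}\label{thm_noise}
Let $u_0\in L^2(\T)$, and assume that $u_0\ge0$ or that $m\in\{1\}\cup(2,\infty)$. Let $z^j\to z$ in the $\alpha$-H\"older rough path metric on $[0,T]$. Then the corresponding solutions with initial data $u_0$ satisfy $u^j\to u$ in $C([0,T];L^1(\T))$.
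\end{thm}

The flow identity behind the random dynamical system of \cite[Theorem~1.4]{FG} is recorded in Remark~\ref{rem_flow}. We do not treat the variant of \eqref{eq} on the whole space.

\subsection{Relation to previous work and methodology}

The solution concept combines the kinetic formulation of Chen and Perthame \cite{CP} with the transported test functions of Lions, Perthame, and Souganidis \cite{LPS} and of Gess and Souganidis \cite{GS}. We keep two devices from \cite{GS,FG}: the variables are doubled with a kernel that moves along the characteristics, and time is split into short intervals. The cancellation against the parabolic defect measures goes back to \cite{CP}.

The uniqueness proof in \cite{FG} expands the squared difference of two kinetic functions into three terms. This produces nine error terms. They are estimated separately in three ranges of $m$, using an interpolation inequality and two bounds on singular moments of the defect measures \cite[Lemma~4.5, Propositions~4.6 and 4.7]{FG}. Clini \cite{Clini} follows this scheme for Dirichlet conditions, and Lin, Popat, and Wu \cite{LPW} use the same expansion for a hypoelliptic equation. For Brownian noise, Fehrman and Gess \cite{FG2} localize away from the zero level of the solution, and they remove the cutoff by proving that the defect measure is small near that level. Hao, Wu, and Zhang \cite{HWZ} argue similarly for kinetic Fokker--Planck equations. An entropy approach for Brownian noise is due to Dareiotis and Gess \cite{DG}.

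Two observations shorten the argument.

First, we estimate the single product $\one_{\{\xi>u^1\}}\one_{\{\xi>u^2\}}=\one_{\{\xi>u^1\vee u^2\}}$. We borrow from \cite{FG2} the idea of cutting off the level $\xi=0$. For this product, however, both defect measures meet the cutoff with a favorable sign, so that no estimate near $\xi=0$ is required. Conservation of mass then turns the bound on $u^1\vee u^2$ into a contraction, as in the lemma of Crandall and Tartar \cite{CT}.

Second, we complete the square in the doubled diffusion operator \emph{before} integrating by parts. The remainder is then integrated against Lebesgue measure, and it vanishes with the regularization by the commutator argument of DiPerna and Lions \cite{DL}. Second-order commutators of this type appear in Le Bris and Lions \cite{LBL}. Only one error term is left, and time splitting removes it. This step uses three derivatives of the flow, one more than \cite{FG} uses. They are available under the same assumptions.

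For existence, compactness is obtained directly for the approximate solutions, so the fractional Sobolev theory of kinetic functions in \cite[Appendix~C]{FG} is not needed. The use of one-sided limits in time follows Debussche and Vovelle \cite{DV}.

We use no result of \cite{FG}. Apart from textbook analysis, the only inputs are the regularity of rough flows \cite{FV} and the classical solvability of nondegenerate quasilinear equations \cite{LSU}. Both are stated in the appendix.

\subsection{Structure of the paper}

Section~\ref{sec_prelim} lists the assumptions, and Section~\ref{sec_def} recalls the notion of solution. Theorem~\ref{thm_unique} is proved in Section~\ref{sec_unique}. Theorems~\ref{thm_exist} and \ref{thm_noise} are proved in Section~\ref{sec_exist}. Appendices~\ref{app_reg} and \ref{app_rough} treat the regularized equation and the rough flow.

\section{Preliminaries}\label{sec_prelim}

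\subsection{Assumptions}

Let $d,n\ge1$, $m\in(0,\infty)$, and $\alpha\in(0,1)$. The torus $\T$ has volume one. On every bounded time interval, $z$ is a geometric $\alpha$-H\"older rough path, that is, a limit of smooth paths in the $\alpha$-H\"older rough path metric $d_\alpha$. Set
$$b=\partial_\xi A,\qquad c=(c_j)_{j=1}^n,\qquad c_j=\sum_{i=1}^d\partial_{x_i}A_{ij}.$$
As in \cite{FG}, we assume for some $\gamma>1/\alpha$ that
\begin{equation}\label{assume}
\nabla_xA,\ \partial_\xi A\in C_b^{\gamma+2}(\T\times\R)\qquad\text{and}\qquad c(x,0)=0\ \text{ for every }x\in\T.
\end{equation}

\subsection{Notation}

Points of $Q=\T\times\R$ are written $w=(x,\xi)$, and $[F_r]_s^t=F_t-F_s$. For a measure $\mu$ on $Q\times[0,\infty)$, we abbreviate $\mu(Q\times(s,t))$ to $\mu(s,t)$. Define
$$\sigma(\xi)=\sqrt m\,|\xi|^{\frac{m-1}2},\qquad \beta(\xi)=\int_0^\xi\sigma=\tfrac{2\sqrt m}{m+1}|\xi|^{\frac{m-1}2}\xi,$$
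and
$$I=\R\ \text{ if }m\in\{1\}\cup(2,\infty),\qquad I=(0,\infty)\ \text{ otherwise.}$$
On every compact set $J\subset I$ the function $\sigma$ is bounded, and there is $\lambda\in L^2(J)$ such that
\begin{equation}\label{sigma}
|\sigma(\xi)-\sigma(\xi')|\le\lambda(\xi)|\xi-\xi'|\qquad\text{for }\xi,\xi'\in J,\ \xi\ne0.
\end{equation}
Indeed, $\sigma$ is Lipschitz on $J$ unless $m\in(2,3)$. In that case we take $\lambda(\xi)=\sqrt m\,|\xi|^{(m-3)/2}$ and use $|1-y^\nu|\le|1-y|$ for $y\ge0$ and $\nu\in(0,1)$.

\section{Definition of pathwise kinetic solutions}\label{sec_def}

The characteristics of \eqref{eq} solve the rough differential equation
\begin{equation}\label{char}
\mathrm{d}X=-b(X,\Xi)\circ\mathrm{d}z,\qquad \mathrm{d}\Xi=c(X,\Xi)\circ\mathrm{d}z.
\end{equation}
For $s\le r$, let $\Psi_{s,r}=(Y_{s,r},\Pi_{s,r}):Q\to Q$ send the position of a characteristic at time $r$ to its position at time $s$. The following standard facts are checked in Appendix~\ref{app_rough}.

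\begin{prop}\label{prop_flow}
Let $0\le s\le r\le T$. The map $\Psi_{s,r}$ is a $C^3$-diffeomorphism of $Q$ that preserves Lebesgue measure and the sign of $\xi$. With $\omega(h)=Ch^{\alpha/3}$,
\begin{gather}
\norm{\Psi_{s,r}-\mathrm{id}}_{C^3}\le C,\qquad\norm{\Psi_{s,r}-\mathrm{id}}_{C^2}\le\omega(r-s),\label{flow1}\\
|\Pi_{s,r}-\xi|\le\omega(r-s)|\xi|,\qquad|\nabla_x\Pi_{s,r}|+|\Delta_x\Pi_{s,r}|\le C|\xi|.\label{flow2}
\end{gather}
The constant depends on $z$ only through a bound for its H\"older norm on $[0,T]$. In the $C^2$-norm, $\Psi_{s,r}$ is continuous in $(s,r)$, and it is continuous in $z$ uniformly in $(s,r)$.
\end{prop}

The kinetic function of $u$ is
$$\chi_t(x,\xi)=\one_{\{\xi>0\}}-\one_{\{\xi>u(x,t)\}}.$$
The next definition is \cite[Definition~3.4]{FG} in the present notation.

\begin{definition}\label{def_sol}
Let $u_0\in L^2(\T)$. A function $u$ with $u(\cdot,0)=u_0$ is a \emph{pathwise kinetic solution} of \eqref{eq} if the following hold.

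(i) For every $T>0$, we have $u\in L^\infty([0,T];L^2(\T))$ and $\beta(u)\in L^2([0,T];H^1(\T))$. The \emph{parabolic defect measure} is $q=\delta_0(\xi-u)|\nabla\beta(u)|^2$.

(ii) There are a nonnegative measure $p$ on $Q\times(0,\infty)$, finite on bounded time intervals, and a null set $\N\subset(0,\infty)$ with the following property. With $\mu=p+q$, for all $\phi\in C_c^\infty(Q)$ and all $s<t$ in $[0,\infty)\setminus\N$,
\begin{equation}\label{kin}
\Big[\int_Q\chi_r\,\phi\circ\Psi_{s,r}\Big]_s^t=\int_s^t\!\!\int_Q\sigma^2\chi_r\,\Delta_x(\phi\circ\Psi_{s,r})-\int_{Q\times(s,t)}\partial_\xi(\phi\circ\Psi_{s,r})\dd\mu.
\end{equation}
\end{definition}

We enlarge $\N$ so that it contains the countably many times charged by $p$, and so that $\norm{u(t)}_{L^2}$ is locally bounded outside $\N$. Since $\int\sigma^2|\chi|\dd\xi=|u|^m$, condition (i) gives $\sigma^2\chi\in L^1(Q\times(0,T))$.

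Fix an even function $\psi\in C_c^\infty((-2,2))$ that equals one on $[-1,1]$ and is nonincreasing on $[0,\infty)$.

\begin{lem}\label{lem_mass}
Every pathwise kinetic solution satisfies $\int_{\T}u(t)=\int_{\T}u_0$ for $t\notin\N$.
\end{lem}

\begin{proof}
Take $s=0$ and $\phi=\psi(\xi/R)$ in \eqref{kin}. By \eqref{flow1}, the first and second derivatives of $\phi\circ\Psi_{0,r}$ are $O(1/R)$. Let $R\to\infty$.
\end{proof}

We also need the usual chain rule.

\begin{lem}\label{lem_ibp}
If $\beta(v)\in H^1(\T)$ and $\phi\in C^1_c(Q)$, then
$$\int_Q\sigma(\xi)\one_{\{\xi>v(x)\}}\nabla_x\phi\dd w=\int_{\T}\phi(x,v(x))\nabla\beta(v)\dd x.$$
\end{lem}

\begin{proof}
The function $G(x,y)=\int_y^\infty\phi(x,\beta^{-1}(\zeta))\dd\zeta$ is $C^1$ with bounded derivatives. Hence $G(x,\beta(v))\in H^1(\T)$, with gradient $\int_v^\infty\sigma\nabla_x\phi\dd\xi-\phi(x,v)\nabla\beta(v)$. This gradient has integral zero.
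\end{proof}

\section{Uniqueness}\label{sec_unique}

We begin with the formal argument for $z=0$. The functions $g^i=\one_{\{\xi>u^i\}}$ solve $\partial_tg^i=\sigma^2\Delta_xg^i-\partial_\xi\mu^i$. In the equation for their product, the terms $\mu^1\partial_\xi g^2+\mu^2\partial_\xi g^1$ dominate $2\sigma^2\nabla_xg^1\cdot\nabla_xg^2$. Therefore
$$\partial_t(g^1g^2)\ge\sigma^2\Delta_x(g^1g^2)-\partial_\xi\big(g^2\mu^1+g^1\mu^2\big).$$
The flux $g^2\mu^1+g^1\mu^2$ is nonnegative. When we test with a cutoff $\theta(\xi)$, only the decreasing part of $\theta$ can create an error, and $\theta$ may rise as steeply as we like near the singular level $\xi=0$. The next proposition makes this rigorous in the presence of noise.

\begin{prop}\label{prop_main}
Let $m>0$, and let $u^1,u^2$ be pathwise kinetic solutions with arbitrary initial data in $L^2(\T)$. Let $\N$ be the union of their exceptional sets, and let $\bar\chi$ be the kinetic function of $u^1\vee u^2$. Then
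$$\int_{\T\times I}\bar\chi_T\le\int_{\T\times I}\bar\chi_0\qquad\text{for every }T\notin\N.$$
\end{prop}

\begin{proof}
Write $\mu^i=p^i+q^i$ for the defect measures, and set $\mu=\mu^1+\mu^2$.

\textbf{Step 1: The doubled equation.}
Let $g^i_r=\one_{\{\xi>u^i(x,r)\}}=\one_{\{\xi>0\}}-\chi^i_r$. The flow preserves Lebesgue measure and the sign of $\xi$, so $\one_{\{\xi>0\}}$ satisfies \eqref{kin} with zero defect measure. Hence
\begin{equation}\label{eq_g}
\Big[\int_Qg^i_r\,\phi\circ\Psi_{s,r}\Big]_s^t=\int_s^t\!\!\int_Q\sigma^2g^i_r\,\Delta_x(\phi\circ\Psi_{s,r})+\int_{Q\times(s,t)}\partial_\xi(\phi\circ\Psi_{s,r})\dd\mu^i.
\end{equation}
The right side has bounded variation in $t$. The flow is continuous in time, and for each $r$ the functions $\phi\circ\Psi_{0,r}$ are dense in $L^1(Q)$. It follows that at every $r>0$ the function $g^i$ has one-sided weak-$*$ limits $g^i_{r\pm}$ in $L^\infty(Q)$, taken along times outside $\N$. These limits take values in $[0,1]$, are nondecreasing in $\xi$, and equal $g^i_r$ if $r\notin\N$.

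Fix $s<t$ in $[0,T]\setminus\N$ with $\omega:=\omega(t-s)\le\frac12$. For $r\in[s,t]$, write $\Psi=\Psi_{s,r}$ and $\Pi=\Pi_{s,r}$. By \eqref{flow1} and \eqref{flow2},
\begin{equation}\label{close}
\tfrac12\le\partial_\xi\Pi\le2,\qquad\tfrac12|\xi|\le|\Pi|\le2|\xi|,\qquad|w-w'|\le2|\Psi(w)-\Psi(w')|.
\end{equation}
Fix $\theta\in C_c^\infty(I)$ with $0\le\theta\le1$, and put $\ell=\sup(-\theta')$. Let $\rho_\epsilon\ge0$ be a standard mollifier on $Q$, supported in the ball of radius $\epsilon$. Define
$$\Theta_r(w)=\theta(\Pi(w)),\qquad Z=\Psi(w)-\Psi(w'),\qquad K_r(w,w')=\Theta_r(w)\rho_\epsilon(Z).$$
By \eqref{close} there is a compact set $J\subset I$ such that, for all small $\epsilon$, the kernel is supported where $\xi,\xi'\in J$ and $|w-w'|\le2\epsilon$. Since $\Psi$ preserves Lebesgue measure,
\begin{equation}\label{marginal}
\int_QK_r(w,w')\dd w'=\Theta_r(w).
\end{equation}

In double integrals, $g^1$ is evaluated at $w$ and $g^2$ at $w'$ unless indicated otherwise. We claim that
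\begin{equation}\label{double}
\Big[\iint g^1_rg^2_rK_r\Big]_s^t=\int_s^t\!\!\iint g^1_rg^2_r\big(\sigma(\xi)^2\Delta_x+\sigma(\xi')^2\Delta_{x'}\big)K_r+M^1+M^2,
\end{equation}
where
$$M^1=\int_{Q\times(s,t)}\Big(\int_Qg^2_{r+}\partial_\xi K_r\dd w'\Big)\mathrm{d}\mu^1(w,r),\qquad M^2=\int_{Q\times(s,t)}\Big(\int_Qg^1_{r-}\partial_{\xi'}K_r\dd w\Big)\mathrm{d}\mu^2(w',r).$$
Indeed, $K_r(w,w')=\kappa(\Psi(w),\Psi(w'))$ for some $\kappa\in C^\infty_c(Q\times Q)$. For a tensor product $\kappa=\phi^1\otimes\phi^2$, the identity follows from \eqref{eq_g} and the product rule $\mathrm{d}(FG)=G_+\mathrm{d}F+F_-\mathrm{d}G$ for functions of bounded variation. Finite sums of tensor products are dense in $C^\infty_c(Q\times Q)$, so \eqref{double} holds for every $\kappa$.

\textbf{Step 2: The defect measures.}
By \eqref{flow1} and \eqref{close},
\begin{align*}
(\partial_\xi+\partial_{\xi'})K_r&=\theta'(\Pi)\,\partial_\xi\Pi\,\rho_\epsilon(Z)+\Theta_r\nabla\rho_\epsilon(Z)\cdot\big(\partial_\xi\Psi(w)-\partial_\xi\Psi(w')\big)\\
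&\ge-2\ell\rho_\epsilon(Z)-2\omega|Z||\nabla\rho_\epsilon(Z)|.
\end{align*}
The last line is nonpositive. Its integral in either $w$ or $w'$ is at least $-C_0(\ell+\omega)$, where $C_0$ depends only on the choice of mollifier. Consequently
$$\int_Qg^2_{r+}\partial_\xi K_r\dd w'\ge-\int_Qg^2_{r+}\partial_{\xi'}K_r\dd w'-C_0(\ell+\omega).$$
The first term on the right is nonnegative, because $g^2_{r+}$ is nondecreasing in $\xi'$. For $r\notin\N$ it equals $\int_{\T}K_r(w,(x',u^2(x',r)))\dd x'$. We drop this term in the integral against $p^1$. We keep it in the integral against $q^1$, which does not charge $\N$. The same argument applies to $M^2$. Writing
$$\bar K_r(x,x')=K_r\big((x,u^1(x,r)),(x',u^2(x',r))\big)\ge0,$$
we obtain
\begin{equation}\label{measures}
M^1+M^2\ge\int_s^t\!\!\iint_{\T\times\T}\big(|\nabla\beta(u^1)(x)|^2+|\nabla\beta(u^2)(x')|^2\big)\bar K_r-C_0(\ell+\omega)\mu(s,t).
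\end{equation}

\textbf{Step 3: The cancellation.}
Let $L_j=\sigma(\xi)\partial_{x_j}+\sigma(\xi')\partial_{x'_j}$ and $\mathcal L=\sum_{j=1}^dL_j^2$. Then
$$\sigma(\xi)^2\Delta_x+\sigma(\xi')^2\Delta_{x'}=\mathcal L-2\sigma(\xi)\sigma(\xi')\nabla_x\cdot\nabla_{x'}.$$
Apply Lemma~\ref{lem_ibp} first in $w$ and then in $w'$. The mixed derivative contributes to \eqref{double} the term
$$-2\int_s^t\!\!\iint_{\T\times\T}\nabla\beta(u^1)(x)\cdot\nabla\beta(u^2)(x')\,\bar K_r.$$
Together with the integral in \eqref{measures}, this is the integral of $|\nabla\beta(u^1)(x)-\nabla\beta(u^2)(x')|^2\bar K_r\ge0$. Therefore
\begin{equation}\label{fixed_eps}
\Big[\iint g^1_rg^2_rK_r\Big]_s^t\ge\int_s^t\!\!\iint g^1_rg^2_r\,\mathcal LK_r-C_0(\ell+\omega)\mu(s,t).
\end{equation}

\textbf{Step 4: The commutator.}
We now let $\epsilon\to0$. In this step $C$ may depend on $\theta$. For $i=1,2$,
$$L_j^iZ=\sigma(\xi)^i\,\partial_{x_j}^i\Psi(w)-\sigma(\xi')^i\,\partial_{x_j}^i\Psi(w').$$
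On the support of $K_r$, the $C^3$-bound \eqref{flow1} and \eqref{sigma} thus give $|L_j^iZ|\le C(1+\lambda(\xi))\epsilon$ and $|L_j^i\Theta_r|\le C$. Since $|D^i\rho_\epsilon|\le C\epsilon^{-d-1-i}$, the chain rule yields
\begin{equation}\label{kernel_bound}
|K_r|+|\mathcal LK_r|\le C(1+\lambda(\xi))^2\,\epsilon^{-d-1}\one_{\{\xi\in J,\ |w-w'|\le2\epsilon\}}.
\end{equation}
The terms of $\mathcal LK_r$ that contain an $x'$-derivative integrate to zero in $x'$. So \eqref{marginal} gives
$$\int_Q\mathcal LK_r\dd w'=\sigma(\xi)^2\Delta_x\Theta_r(w).$$
By \eqref{kernel_bound}, replacing $g^2_r(w')$ with $g^2_r(w)$ changes each of $\iint g^1_rg^2_rK_r$ and $\iint g^1_rg^2_r\mathcal LK_r$ by at most
$$C\int_{\T\times J}(1+\lambda(\xi))^2\Big(\epsilon^{-d-1}\int_{|w'-w|\le2\epsilon}|g^2_r(w')-g^2_r(w)|\dd w'\Big)\mathrm{d}w.$$
This quantity is bounded uniformly in $r$ and $\epsilon$. For each $r$ it tends to zero, by Lebesgue's differentiation theorem and dominated convergence. Hence \eqref{fixed_eps} becomes
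$$\Big[\int_Qg^1_rg^2_r\,\Theta_r\Big]_s^t\ge\int_s^t\!\!\int_Q\sigma^2g^1_rg^2_r\,\Delta_x\Theta_r-C_0(\ell+\omega)\mu(s,t),$$
where both factors are now evaluated at $w$. Since $g^1g^2=\one_{\{\xi>0\}}-\bar\chi$, and $\one_{\{\xi>0\}}$ has zero defect measure, this says that
\begin{equation}\label{kato}
\Big[\int_Q\bar\chi_r\Theta_r\Big]_s^t\le\int_s^t\!\!\int_Q\sigma^2\bar\chi_r\,\Delta_x\Theta_r+C_0(\ell+\omega)\mu(s,t).
\end{equation}

\textbf{Step 5: The conclusion.}
For $R\ge2$, choose
$$\theta(\xi)=\psi(\xi/R)\ \text{ if }I=\R,\qquad\theta(\xi)=\big(\psi(\xi/R)-\psi(R\xi)\big)\one_{\{\xi>0\}}\ \text{ if }I=(0,\infty).$$
The function $-\psi(R\xi)$ is nondecreasing for $\xi>0$, so in both cases $\ell\le C/R$. The functions $\xi\theta'(\xi)$ and $\xi^2\theta''(\xi)$ are bounded uniformly in $R$ and tend to zero pointwise as $R\to\infty$. By \eqref{flow2} and \eqref{close}, the same is true of
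$$\Delta_x\Theta_r=\theta''(\Pi)|\nabla_x\Pi|^2+\theta'(\Pi)\Delta_x\Pi.$$
Moreover, $\Theta_r\to\one_I(\xi)$ pointwise and $|\bar\chi|\le|\chi^1|+|\chi^2|$. Dominated convergence in \eqref{kato} now gives
$$\Big[\int_{\T\times I}\bar\chi_r\Big]_s^t\le C_0\,\omega(t-s)\,\mu(s,t).$$
Sum this over a partition of $[0,T]$ that has mesh at most $h$ and avoids $\N$. The total error is at most $C_0\,\omega(h)\mu(0,T)$, which vanishes as $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_unique}]
The integral $\int_I\bar\chi\dd\xi$ equals $u^1\vee u^2$ if $I=\R$, and it equals $(u^1\vee u^2)^+$ if $I=(0,\infty)$. In the second case the initial data are nonnegative. So in both cases Proposition~\ref{prop_main} gives
$$\int_{\T}u^1(t)\vee u^2(t)\le\int_{\T}u^1_0\vee u^2_0\qquad\text{for }t\notin\N.$$
The theorem follows from Lemma~\ref{lem_mass} and the identity $|u^1-u^2|=2(u^1\vee u^2)-u^1-u^2$.
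\end{proof}

The following remark is needed only for Theorem~\ref{thm_noise}.

\begin{remark}\label{rem_onesided}
For every $T>0$, Proposition~\ref{prop_main} remains true with $\one_{\{\xi>0\}}-g^1_{T\pm}g^2_{T\pm}$ in place of $\bar\chi_T$. To see this, let $t\to T\pm$ in \eqref{fixed_eps}, which is allowed because $g^1_t\otimes g^2_t$ converges weakly-$*$. Steps 4 and 5 use only two properties of the functions $g^i$ at the final time: they take values in $[0,1]$, and $\one_{\{\xi>0\}}-g^i$ is integrable. Both hold for $g^i_{T\pm}$.
\end{remark}

\section{Stable estimates and existence}\label{sec_exist}

An \emph{approximating sequence} for $(u_0,z)$ consists of numbers $\delta_k\in(0,1]$ with $\delta_k\to0$, smooth functions $u_{0,k}\to u_0$ in $L^2(\T)$, and smooth paths $z^k$ that converge to $z$ in $d_\alpha$ on every bounded interval. Set
$$\sigma_k(\xi)=\sqrt m\,(\xi^2+\delta_k^2)^{\frac{m-1}4},\qquad\beta_k(\xi)=\int_0^\xi\sigma_k,\qquad\Phi_k(\xi)=\int_0^\xi\sigma_k^2.$$
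The function $\sigma_k^2$ lies between $\sigma^2$ and $m(1+\xi^2)^{(m-1)/2}$. Hence $\sigma_k^2\to\sigma^2$ in $L^1_{\mathrm{loc}}(\R)$, $\beta_k\to\beta$ locally uniformly, and, uniformly in $k$,
\begin{equation}\label{growth}
|\Phi_k(\xi)|\le C(1+|\xi|^m),\qquad|\xi|^{m+1}\le C(1+\beta_k(\xi)^2).
\end{equation}
Let $u_k$ be the classical solution of
\begin{equation}\label{eq_k}
\partial_tu_k=\Delta\Phi_k(u_k)+\nabla\cdot(A(x,u_k)\dot z^k),\qquad u_k(0)=u_{0,k}.
\end{equation}
Let $\chi^k$ be its kinetic function, let $q_k=\delta_0(\xi-u_k)|\nabla\beta_k(u_k)|^2$, and let $\Psi^k$ be the inverse flow of $z^k$. Proposition~\ref{prop_reg} shows that $\norm{u_k(t)}_{L^1}\le\norm{u_{0,k}}_{L^1}$ and that, for all $\phi\in C^2(Q)$ and $s<t$,
\begin{equation}\label{kin_k}
\Big[\int_Q\chi^k_r\,\phi\circ\Psi^k_{s,r}\Big]_s^t=\int_s^t\!\!\int_Q\sigma_k^2\chi^k_r\,\Delta_x(\phi\circ\Psi^k_{s,r})-\int_{Q\times(s,t)}\partial_\xi(\phi\circ\Psi^k_{s,r})\dd q_k.
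\end{equation}
Below, constants may depend on $T$ and on the approximating sequence, but not on $k$. In particular, Proposition~\ref{prop_flow} holds for all the flows $\Psi^k$ with the same $\omega$.

\begin{prop}\label{prop_energy}
For every $T>0$,
\begin{equation}\label{energy}
\sup_{t\le T}\norm{u_k(t)}_{L^2}^2+\int_0^T\Big(\norm{\beta_k(u_k)}_{H^1}^2+\norm{u_k}_{L^{m+1}}^{m+1}\Big)\le C,
\end{equation}
and, for $0\le s<t\le T$,
\begin{equation}\label{energy2}
\tfrac12\norm{u_k(t)}_{L^2}^2+q_k(s,t)\le\tfrac12\norm{u_k(s)}_{L^2}^2+C\omega(t-s).
\end{equation}
\end{prop}

\begin{proof}
By the $L^1$-bound, at each time $|\beta_k(u_k)|\le C$ on a set of measure at least $\frac12$. Poincar\'e's inequality and \eqref{growth} then give
\begin{equation}\label{poincare}
\int_{\T}\Big(\beta_k(u_k)^2+|u_k|^{m+1}+|\Phi_k(u_k)|\Big)\le C\big(1+\norm{\nabla\beta_k(u_k)}_{L^2}^2\big).
\end{equation}
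Let $E$ be the left side of \eqref{energy2}, and let $\omega=\omega(t-s)$. Take $\phi=\xi$ in \eqref{kin_k}. Since $|\Pi^k-\xi|\le\omega|\xi|$ and $|\partial_\xi\Pi^k-1|+|\Delta_x\Pi^k|\le C\omega$, we obtain from \eqref{poincare} that
$$E\le\tfrac12\norm{u_k(s)}_{L^2}^2+C\omega\,(1+E).$$
If $t-s$ is so small that $C\omega\le\frac12$, then $E\le\norm{u_k(s)}_{L^2}^2+1$. Finitely many iterations and \eqref{poincare} prove \eqref{energy}. Inserting this bound on the right side of the last display gives \eqref{energy2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exist}]
We pass to subsequences without relabeling, using a diagonal argument in $T$.

\textbf{Step 1: Compactness.}
Take $\phi=\phi(x)\in C^2(\T)$ in \eqref{kin_k}. By \eqref{flow1},
$$|\phi\circ\Psi^k_{s,r}-\phi|+|\partial_\xi(\phi\circ\Psi^k_{s,r})|\le C_\phi\,\omega(r-s),\qquad|\Delta_x(\phi\circ\Psi^k_{s,r})|\le C_\phi.$$
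With \eqref{growth}, \eqref{energy}, and H\"older's inequality, this gives
$$\Big|\int_{\T}(u_k(t)-u_k(s))\phi\Big|\le C_\phi\Big(\omega(t-s)+(t-s)^{\frac1{m+1}}\Big).$$
By the Arzel\`a--Ascoli theorem, there is a weakly continuous $u:[0,\infty)\to L^2(\T)$ with $u(0)=u_0$ such that $u_k(t)\rightharpoonup u(t)$ for every $t$.

The functions $\sigma_k$ are uniformly positive on $\{1/R\le|\xi|\le R\}$. Splitting the interval between $\xi$ and $\xi'$ at the points $\pm1/R$ and $\pm R$, we find that
$$|\xi-\xi'|\le R^{-1}(2+|\xi|^2+|\xi'|^2)+C_R|\beta_k(\xi)-\beta_k(\xi')|.$$
Hence \eqref{energy} implies
$$\int_0^T\norm{u_k(\cdot+y,t)-u_k(\cdot,t)}_{L^1}\dd t\le C/R+C_R|y|.$$
Spatial mollifications therefore approximate $u_k$ in $L^1(\T\times(0,T))$, uniformly in $k$. For each fixed mollifier, the mollified sequence converges strongly. Thus $u_k\to u$ in $L^1(\T\times(0,T))$. We may assume that the convergence also holds almost everywhere, and in $L^1(\T)$ for every $t$ outside a null set $\N\subset(0,\infty)$.

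\textbf{Step 2: The defect measure.}
By \eqref{energy}, we have $\beta_k(u_k)\rightharpoonup\beta(u)$ in $L^2([0,T];H^1(\T))$, so $u$ satisfies Definition~\ref{def_sol}(i). We may also assume that $q_k\to\mu$ vaguely on $Q\times[0,\infty)$, where $\mu$ is finite on bounded time intervals. For nonnegative $f\in C_c(Q\times[0,\infty))$,
$$\sqrt{f(x,u_k,t)}\,\nabla\beta_k(u_k)\rightharpoonup\sqrt{f(x,u,t)}\,\nabla\beta(u)\quad\text{weakly in }L^2.$$
Lower semicontinuity of the norm gives $\int f\dd q\le\int f\dd\mu$, and so $p:=\mu-q\ge0$. Next, \eqref{energy2} yields
$$\mu(Q\times[0,t))\le\tfrac12\norm{u_0}_{L^2}^2-\tfrac12\norm{u(t)}_{L^2}^2+C\omega(t).$$
Weak continuity gives $\liminf_{t\to0}\norm{u(t)}_{L^2}\ge\norm{u_0}_{L^2}$. Hence $\mu$ does not charge $t=0$. We add to $\N$ the countably many times that it does charge.

\textbf{Step 3: The limit.}
Let $\phi\in C_c^\infty(Q)$ and $s,t\notin\N$. By Proposition~\ref{prop_flow}, the functions $\phi\circ\Psi^k_{s,r}$ have a common compact support and converge to $\phi\circ\Psi_{s,r}$ in $C^2$, uniformly in $r$. Every term of \eqref{kin_k} therefore converges to the corresponding term of \eqref{kin}, and $u$ is a pathwise kinetic solution.

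Finally, let $u_0\ge0$. Since zero is a solution, Theorem~\ref{thm_unique} and Lemma~\ref{lem_mass} give $\int|u(t)|\le\int u_0=\int u(t)$ for almost every $t$. Thus $u\ge0$.
\end{proof}

Continuity in the noise follows once the convergence is known to be uniform in time.

\begin{prop}\label{prop_uniform}
Assume that $u_0\ge0$ or that $m\in\{1\}\cup(2,\infty)$. For every approximating sequence and every $T>0$, we have $u_k\to u$ in $C([0,T];L^1(\T))$, where $u$ is the unique solution.
\end{prop}

\begin{proof}
By uniqueness, it is enough to argue along a subsequence as in the preceding proof. Let $g_t=\one_{\{\xi>u(t)\}}$, and fix $t>0$. The bound on $\int_Q|\xi\chi_r|=\frac12\norm{u(r)}_{L^2}^2$ and the weak continuity of $u$ give
$$\int_\R\big(\one_{\{\xi>0\}}-g_{t\pm}\big)\dd\xi=u(t).$$
If $I=(0,\infty)$, then $u\ge0$ and $g_{t\pm}=0$ for $\xi<0$. So in either case, Remark~\ref{rem_onesided} with $u^1=u^2=u$ and conservation of mass yield
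$$\int_Q\big(\one_{\{\xi>0\}}-(g_{t\pm})^2\big)\le\int_{\T}u_0=\int_Q\big(\one_{\{\xi>0\}}-g_{t\pm}\big).$$
It follows that $g_{t\pm}(1-g_{t\pm})=0$. The limits $g_{t\pm}$ are thus indicator functions, nondecreasing in $\xi$, and therefore both equal $g_t$.

Shrinking the time interval in \eqref{kin} to the point $t$ now gives $\int_{Q\times\{t\}}\partial_\xi\phi\dd\mu=0$ for all $\phi\in C_c^\infty(Q)$. As $\mu(Q\times\{t\})$ is finite, it must vanish. So $\mu$ charges no single time, and \eqref{kin} extends by continuity to all $s<t$.

Let $t_k\to t\ge0$. Because $\mu$ charges no single time, the right side of \eqref{kin_k} on $[0,t_k]$ converges to the right side of \eqref{kin} on $[0,t]$. Hence $\one_{\{\xi>u_k(t_k)\}}\to g_t$ weakly-$*$. A sequence of indicator functions that converges weakly-$*$ to an indicator function converges in $L^1_{\mathrm{loc}}$. With the $L^2$-bound \eqref{energy}, this shows that $u_k(t_k)\to u(t)$ in $L^1(\T)$. Since the sequence $t_k$ was arbitrary, the convergence is locally uniform in time.
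\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_noise}]
Extend the paths as constants after time $T$. The proof of uniqueness is local in time, so this does not change the solutions on $[0,T]$. Apply Proposition~\ref{prop_uniform} to $(u_0,z^j)$. For each $j$ it provides $\delta_j\le1/j$, a smooth datum within $1/j$ of $u_0$ in $L^2$, and a smooth path within $1/j$ of $z^j$ on $[0,j]$, such that the corresponding solution $u_j$ of \eqref{eq_k} is within $1/j$ of $u^j$ in $C([0,T];L^1(\T))$. These choices form an approximating sequence for $(u_0,z)$. Hence $u_j\to u$, and so $u^j\to u$.
\end{proof}

\begin{remark}\label{rem_flow}
Under the hypotheses of Proposition~\ref{prop_uniform}, write $u(t)=S(t,z)u_0$. We have shown that \eqref{kin} holds for all $s<t$. Thus $u(s+\cdot)$ is a solution with datum $u(s)$ and the shifted path $z_{s+\cdot}$. By uniqueness, $S(s+t,z)=S(t,z_{s+\cdot})S(s,z)$ for every path $z$ and all $s,t\ge0$.
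\end{remark}

\appendix

\section{The regularized equation and its kinetic formulation}\label{app_reg}

We use the following classical result \cite[Chapter~V, Theorem~8.1]{LSU}, in the periodic setting. Let $a:\R\to(0,\infty)$ be smooth. Let $F(x,t,\xi)$ be of class $C^3$, with $\nabla_x\cdot F$ bounded on bounded time intervals. Then, for smooth initial data, the equation $\partial_tv=\nabla\cdot(a(v)\nabla v+F(x,t,v))$ has a solution in $C^{2,1}(\T\times[0,T])$ for every $T>0$. The maximum principle bounds $v$ a priori, so the equation is uniformly parabolic on the range of the solution. By \eqref{assume}, this result applies to \eqref{eq_k}.

\begin{prop}\label{prop_reg}
The solution of \eqref{eq_k} satisfies $\norm{u_k(t)}_{L^1}\le\norm{u_{0,k}}_{L^1}$ and \eqref{kin_k}.
\end{prop}

\begin{proof}
Write $v=u_k$. Since $c(x,0)=0$, we may replace $A(x,v)$ in \eqref{eq_k} with $A(x,v)-A(x,0)$, which is $O(|v|)$. For $S_\eta(\xi)=(\xi^2+\eta^2)^{1/2}$ we then have
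$$\frac{\mathrm{d}}{\mathrm{d}t}\int_{\T}S_\eta(v)\le C_k\int_{\T}|v|\,S_\eta''(v)\,|\nabla v|.$$
The function $|\xi|S_\eta''(\xi)$ is bounded by one and tends to zero pointwise as $\eta\to0$. This proves the $L^1$-bound.

Next, let $f=\phi\circ\Psi^k_{s,r}$. This function is constant along characteristics, and $\nabla_x\cdot(b\dot z^k)=\partial_\xi(c\cdot\dot z^k)$. Hence $\partial_rf=\nabla_x\cdot(fb\dot z^k)-\partial_\xi(fc\cdot\dot z^k)$. Using $c(x,0)=0$ again,
$$\int_{\T}\int_0^v\partial_rf\dd\xi\dd x=-\int_{\T}f(x,v)\big(b(x,v)\dot z^k\cdot\nabla v+c(x,v)\cdot\dot z^k\big)=-\int_{\T}f(x,v)\,\nabla\cdot(A(x,v)\dot z^k).$$
This cancels the contribution of the noise in \eqref{eq_k}, and therefore
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}r}\int_{\T}\int_0^vf\dd\xi\dd x&=\int_{\T}f(x,v)\,\Delta\Phi_k(v)\\
&=\int_{\T}\int_0^v\sigma_k^2\Delta_xf\dd\xi\dd x-\int_{\T}(\partial_\xi f)(x,v)\,|\nabla\beta_k(v)|^2.
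\end{align*}
Integration in time gives \eqref{kin_k}.
\end{proof}

\section{Rough path estimates}\label{app_rough}

We quote the following facts from Friz and Victoir \cite[Theorems~10.14 and 10.26, Proposition~11.11]{FV}. The last of these references gives a flow of class $C^j$ for vector fields of class $\mathrm{Lip}^{\gamma+j-1}$, and we take $j=3$.

Let $V=(V_1,\dots,V_n)$ be vector fields of class $C_b^{\gamma+2}$ on $\R^{d+1}$, with $\gamma>1/\alpha$. Let $z$ be a geometric $\alpha$-H\"older rough path on $[0,T]$. Then $\mathrm{d}w=V(w)\circ\mathrm{d}z$ generates a flow $\varphi_{s,r}$ of $C^3$-diffeomorphisms, and
$$|\varphi_{s,r}(w)-w|\le C|r-s|^\alpha,\qquad|D^j\varphi_{s,r}|+|D^j\varphi_{s,r}^{-1}|\le C\quad\text{for }j=1,2,3.$$
The constant depends on $z$ only through a bound for its H\"older norm. If $z^k\to z$ in $d_\alpha$, then the flows converge uniformly in $(s,r,w)$.

\begin{proof}[Proof of Proposition~\ref{prop_flow}]
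By \eqref{assume}, these facts apply to the periodic lift of \eqref{char}, with $\Psi_{s,r}=\varphi_{s,r}^{-1}$. They give the $C^3$-bound and $|\Psi_{s,r}-\mathrm{id}|\le C|r-s|^\alpha$. Together with the flow property, they also give the stated continuity in $(s,r)$ and in $z$, for the uniform norm. The interpolation inequality
$$\norm{F}_{C^2}\le C\norm{F}_{C^0}^{1/3}\norm{F}_{C^3}^{2/3}$$
then yields \eqref{flow1} and continuity in the $C^2$-norm.

The vector fields in \eqref{char} are divergence free and tangent to $\{\xi=0\}$. For smooth $z$, the flow and its inverse therefore preserve Lebesgue measure, this hyperplane, and the two closed half spaces. These properties pass to the limit, and they imply that the sign of $\xi$ is preserved. Finally, $\Pi_{s,r}(x,0)=0$ for every $x$. Thus $\Pi_{s,r}-\xi$, $\nabla_x\Pi_{s,r}$, and $\Delta_x\Pi_{s,r}$ vanish at $\xi=0$. Integrating their $\xi$-derivatives and using \eqref{flow1} gives \eqref{flow2}.
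\end{proof}

\end{document}
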